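\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\rt}{{\mathrm t}}
\newcommand{\rn}{{\mathrm n}}
\newcommand{\fa}{{\mathfrak a}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{The sharp Sobolev range for the 3D Navier-Stokes equations\\ with diffusion-free boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier-Stokes equations in a smooth bounded domain of $\R^3$, under the diffusion-free conditions $\Delta u\times n=0$, $u\cdot n=0$. Dormy and G\'erard-Varet solved this system for $H^2$ vorticity, on a time interval depending on the viscosity $\nu$. They asked whether the interval can be made independent of $\nu$, and whether $H^1$ vorticity is enough. The first answer is yes and the second is no. More generally, for vorticity in $W^{s,p}$ with $1<p<\infty$ and $s>1/p$, we prove that the system is locally well-posed, with continuous dependence on the data and on $\nu\in[0,1]$, if and only if
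$$3/p<s<1+1/p.$$
In this range, the solutions converge strongly to the Euler solution on every compact interval of its lifespan, and the velocities converge at rate $\nu$ in $L^p$ when $s=1$. Above the range, the boundary layer prevents convergence. Below it, norm inflation occurs for every fixed $\nu>0$, and a generic $H^1$ vorticity has no solution bounded in $H^1$. The cause is a two-dimensional Euler dynamics carried by the wall.
\end{abstract}

\section*{Introduction}

Let $\Omega\subset\R^3$ be a smooth bounded domain, with boundary $\Gamma$ and outward unit normal $n$. We consider the Navier-Stokes equations
\begin{equation}\label{NS}
\pa_t u+u\cdot\na u+\na P-\nu\Delta u=0,\quad \div u=0\quad\text{in }\Omega,
\end{equation}
with the diffusion-free boundary conditions
\begin{equation}\label{BC}
\Delta u\times n\vert_\Gamma=0,\quad u\cdot n\vert_\Gamma=0.
\end{equation}
Lin and Kerswell \cite{LK} advocated these conditions for the computation of nearly inviscid flows, because they create weaker boundary layers than no-slip or stress-free walls. This use presupposes that solutions exist, and stay close to the Euler flow, for a time that does not shrink with $\nu$.

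The mathematical study of \eqref{NS}-\eqref{BC} was undertaken by Dormy and G\'erard-Varet \cite{DGV}. In two dimensions they proved global well-posedness and, in a half-plane, justified a boundary layer of width $\sqrt\nu$ and amplitude $\nu$. In simply connected three-dimensional domains, they constructed solutions with vorticity $\omega=\curl u$ in $H^2$, up to a time $T_\nu$ \cite[Theorem 1.2]{DGV}. They left open the existence on a uniform time interval and the well-posedness for $\omega_0\in H^1$. We know of no later progress on either question.

More is known for related conditions. Xiao and Xin \cite{XX2} studied the inviscid limit when \eqref{BC} is supplemented with $\omega\cdot n\vert_\Gamma=0$. For Navier conditions, uniform bounds hold in conormal spaces, by Masmoudi and Rousset \cite{MR} (see \cite{AK} for lower regularity in a half-space), and the velocity converges at rate $\nu^{3/4}$ in $L^2$ \cite{IS,GK}. For the condition $\omega\times n=0$, strong convergence in ordinary Sobolev spaces of high order holds when the boundary is flat \cite{XX1,BC1}, and fails in general when it is curved \cite{BC2}.

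The purpose of this paper is to find the Sobolev spaces in which \eqref{NS}-\eqref{BC} is well-posed uniformly in $\nu$. We start from the observation of \cite{DGV} that diffusion does not act on the gradient part of $\omega$. For the positive results, we show that the remaining part and its curl solve parabolic systems with $L^p$ bounds independent of $\nu$, so that no conormal derivative is needed. For the negative results, we use that $\sigma=\omega\cdot n\vert_\Gamma$ solves the inviscid equation
\begin{equation}\label{wall}
\pa_t\sigma+\div_\Gamma(\sigma u)=0\quad\text{on }\Gamma.
\end{equation}
We prove that at small scales \eqref{wall} becomes the two-dimensional Euler equation, whatever the value of $\nu>0$. The ill-posedness mechanism of Bourgain and Li \cite{BL} can then be brought into a viscous fluid.

\section{Statement of the results}

No assumption is made on the topology of $\Omega$. We write $\|\ \|$ and $(\ ,\ )$ for the norm and scalar product of $L^2(\Omega)$, and $\|\ \|_{s,p}$ for the norm of the Sobolev-Slobodeckij space $W^{s,p}(\Omega)$. The Leray projector is $\mP$, and $\mQ=I-\mP$. We set
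$$X^{s,p}=\{u\in W^{s+1,p}(\Omega):\ \div u=0,\ u\cdot n\vert_\Gamma=0\},$$
so that $s$ counts derivatives of the vorticity.

Let $0\le\nu\le1$. A \emph{solution} on $[0,T]$ is a field $u\in C([0,T];X^{0,2})\cap L^\infty(0,T;W^{1,4})$, with $\nu\curl\omega\in L^2(0,T;L^2)$, such that $\pa_tu+\mP(\omega\times u+\nu\curl\omega)=0$ and
\begin{equation}\label{var}
\frac{d}{dt}(\omega,\phi)-(\omega,u\cdot\na\phi)+\nu(\curl\omega,\curl\phi)=(\omega\cdot\na u,\phi)\qquad\forall\phi\in H^1(\Omega).
\end{equation}
For $\nu=0$ this is the Euler system. For $\nu>0$, identity \eqref{var} says exactly that $\Delta u\in L^2_{loc}((0,T];H^1)$ and that its tangential trace vanishes, see Paragraph \ref{par_bc}.

\subsection{Well-posedness theory}

\begin{thm}\label{thmWP}
Let $1<p<\infty$ and $3/p<s<1+1/p$. There are $c,C>0$, depending only on $\Omega,s,p$, with the following properties.
\begin{enumerate}
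\item[(i)] For all $u_0\in X^{s,p}$ and $\nu\in[0,1]$, there is a unique solution $u\in C([0,T_0];X^{s,p})$ with datum $u_0$, where $T_0=c/(1+\|u_0\|_{s+1,p})$. It satisfies
$$\sup_{[0,T_0]}\|u\|_{s+1,p}^2+\nu\int_0^{T_0}\|\Delta u\|^2\le C\|u_0\|_{s+1,p}^2.$$
\item[(ii)] Let $T^*(u_0,\nu)$ be its maximal time of existence in $X^{s,p}$, and let $T<T^*(u_0,\nu)$. If $(u_0^k,\nu_k)\to(u_0,\nu)$ in $X^{s,p}\times[0,1]$, then $T^*(u_0^k,\nu_k)>T$ for large $k$, and $u^k\to u$ in $C([0,T];X^{s,p})$. This includes the inviscid limit $\nu=0$.
\item[(iii)] Let $(s,p)=(1,6)$ and $\nu>0$. If moreover $\omega_0\in H^2$ and $\Delta u_0\times n\vert_\Gamma=0$, then $\omega\in L^\infty(0,T;H^2)$ and $\mP\omega\in L^2(0,T;H^3)$ for all $T<T^*(u_0,\nu)$.
\end{enumerate}
\end{thm}

\begin{rem}
Since $H^2\subset W^{1,6}$, the solutions of \cite[Theorem 1.2]{DGV} exist on a time interval independent of $\nu$. The compatibility condition in (iii) is necessary for $\omega\in L^\infty H^2$, by weak continuity at $t=0$. None is required in (i) and (ii).
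\end{rem}

\begin{rem}
One has $C^\alpha(\overline\Omega)\subset W^{s,p}$ for $s<\alpha<1$ and all $p$. Hence every H\"older continuous initial vorticity has a uniform time of existence. This covers $\omega_0\in H^s$ for all $s>3/2$.
\end{rem}

\subsection{Ill-posedness at fixed viscosity}

The condition $s>3/p$ is the usual one for the Euler equation. Viscosity does not allow one to relax it.

\begin{thm}\label{thmIP}
Fix $\nu\in(0,1]$.
\begin{enumerate}
\item[(i)] Let $1<p<\infty$ and $1/p<s\le3/p$. For every $\delta>0$, there are $t_0\le\delta$ and a solution $u\in C([0,t_0];X^{1,6})$, whose datum is smooth and satisfies $\Delta u_0=0$ in $\Omega$, such that
$$\|u_0\|_{s+1,p}\le\delta,\qquad\|\omega(t_0)\|_{s,p}\ge1/\delta.$$
\item[(ii)] The data $u_0\in X^{1,2}$ for which there are $T>0$ and a solution with $\omega\in L^\infty(0,T;H^1)$ form a meagre subset of $X^{1,2}$.
\end{enumerate}
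\end{thm}

In (i), the norm of a function outside $W^{s,p}$ is understood to be infinite.

\subsection{Boundary layer analysis}

We denote by $u^\nu$ and $u$ the Navier-Stokes and Euler solutions with the same datum $u_0$. Constants do not depend on $\nu$, which is taken small.

\begin{thm}\label{thmBL}
\begin{enumerate}
\item[(i)] If $u_0\in X^{1,p}$, $3<p<\infty$, and $T<T^*(u_0,0)$, then $\sup_{[0,T]}\|u^\nu-u\|_{L^p}\le C\nu$.
\item[(ii)] If $u$ is smooth on $[0,T]\times\overline\Omega$, then
$$\sup_{[0,T]}\|u^\nu-u\|_{1,2}\le C\nu^{3/4},\qquad\sup_{[0,T]}\|u^\nu-u\|_{2,2}\le C\nu^{1/4}.$$
\item[(iii)] If in addition $\Delta u\times n\not\equiv0$ on $[0,T]\times\Gamma$, then for $1<p<\infty$ and $1\le s<2$,
$$\sup_{[0,T]}\|\omega^\nu-\omega\|_{s,p}\ge c\,\nu^{\frac12(1+\frac1p-s)}.$$
In every $\Omega$, this happens for all small $T$ for some smooth $u_0$ with $\Delta u_0=0$.
\end{enumerate}
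\end{thm}

\begin{rem}
These are the rates of a layer of width $\sqrt\nu$ and amplitude $\nu$, as constructed in \cite{DGV} for the half-plane. The rate in (i) is optimal unless $\Delta\omega\equiv0$. Indeed, if $u^\nu-u=o(\nu)$, subtracting the vorticity equations and dividing by $\nu$ gives $\Delta\omega=0$ in the sense of distributions.
\end{rem}

Call the system \emph{uniformly well-posed in $X^{s,p}$} if each datum has a neighbourhood $\mathcal U$ for which there are $T>0$ and a continuous map $\mathcal U\times[0,1]\to C([0,T];X^{s,p})$, $(u_0,\nu)\mapsto u$, which for smooth $u_0$ agrees with the solution of Theorem \ref{thmWP} as long as the latter exists. The three theorems give:

\begin{cor}
Let $1<p<\infty$ and $s>1/p$. System \eqref{NS}-\eqref{BC} is uniformly well-posed in $X^{s,p}$ if and only if $3/p<s<1+1/p$.
\end{cor}

\section{Uniform estimates for the linear problem}

In this section, $(s,p)$ is as in Theorem \ref{thmWP}, which forces $p>2$, and $v\in C([0,T];X^{s,p})$ is given. The exponent $m\in(1,\infty)$ is arbitrary, with conjugate $m'$. Constants are independent of $\nu$, $v$ and $T$.

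\subsection{Reminder on vector fields}

A field $f$ is \emph{tangent} if $f\cdot n\vert_\Gamma=0$ and \emph{normal} if $f\times n\vert_\Gamma=0$. The corresponding subspaces of $H^1$ are $H^1_\rt$ and $H^1_\rn$, and $\bullet$ stands for $\rt$ or $\rn$. The curl of a normal field is tangent, and $(\curl f,g)=(f,\curl g)$ if $f$ or $g$ is normal. We set $\mP_\rt=\mP$ and $\mP_\rn=I-\na\Delta_{Dir}^{-1}\div$, the orthogonal projector on all divergence-free fields. Let $\Pi$ be the orthogonal projector on the finite-dimensional space of smooth tangent fields with zero curl and divergence. Finally, $d$ is the distance to $\Gamma$, and $\chi_\delta=\chi(d/\delta)$, where $\chi$ is smooth, zero near $0$ and equal to $1$ on $[1,\infty)$.

We use the following classical facts, see \cite{AS,KY,Gr,Tr}.
\begin{itemize}
\item For $r\ge0$, $\mP_\bullet$ is bounded on $W^{r,m}$. A tangent or normal field $f\in L^m$ satisfies
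\begin{equation}\label{divcurl}
\|f\|_{r+1,m}\le C\big(\|\curl f\|_{r,m}+\|\div f\|_{r,m}+\|f\|_{L^1}\big)
\end{equation}
whenever the right-hand side is finite. If $f$ is tangent, $\|f\|_{L^1}$ may be replaced by $\|\Pi f\|$.
\item A smooth divergence-free field with zero flux through each component of $\Gamma$ is the curl of a unique smooth $u=\mP u$ with $\Pi u=0$.
\item There is a smooth matrix $B_\bullet$ on $\Gamma$ such that, for $f,g\in H^1_\bullet$,
\begin{equation}\label{gaffney}
\fa(f,g):=(\curl f,\curl g)+(\div f,\div g)=(\na f,\na g)+\int_\Gamma B_\bullet f\cdot g.
\end{equation}
\item For $0<r<1$, $W^{r,m}=(L^m,W^{1,m})_{r,m}$. If $r<1/m$, then also $W^{r,m}=(L^m,W_0^{1,m})_{r,m}$, and $\chi_\delta f\to f$ in this space as $\delta\to0$. If $rm>3$, functions of $W^{r,m}$ are multipliers of $W^{\theta,m}$ for $0\le\theta\le r$.
\end{itemize}
We also need, for $0<\alpha<1$ and $u\in X^{0,m}$,
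\begin{equation}\label{negative}
\|u\|_{\alpha,m}\le C\big(\|\curl u\|_{(W^{1-\alpha,m'})'}+\|\Pi u\|\big).
\end{equation}
To see this, let $\mathcal V g$ be the normal, divergence-free vector potential of $(\mP-\Pi)g$, taken orthogonal to the curl-free normal fields. The operator $\mathcal V$ maps $L^{m'}$ to $W^{1,m'}$ \cite{KY}, and $u-\Pi u=\mathcal V^*\curl u$. Its adjoint maps $(W^{1,m'})'$ to $L^m$, and $L^m$ to $W^{1,m}$ by \eqref{divcurl}. Interpolation gives \eqref{negative}.

Write $(\na v)^tf=\sum_kf_k\na v_k$ and $2D(v)f=f\cdot\na v+(\na v)^tf$. For $f\in H^1$,
\begin{equation}\label{id0}
\curl f\times v=v\cdot\na f+(\na v)^tf-\na(v\cdot f).
\end{equation}
If $f\in H^1_\bullet$ is divergence-free, then $\mP_\bullet$ annihilates $\na(v\cdot f)$ and fixes $v\cdot\na f-f\cdot\na v=\curl(f\times v)$. Hence, for such $f$,
\begin{align}
\mP_\bullet(\curl f\times v)&=v\cdot\na f-f\cdot\na v+2\mP_\bullet(D(v)f),\label{id1}\\
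\mQ(v\cdot\na f)&=\mQ(f\cdot\na v)\qquad\text{if }\bullet=\rt.\label{id2}
\end{align}

\subsection{Estimates in Lebesgue spaces}

\begin{lem}\label{lemLp}
Let $0<\nu\le1$ and $F\in L^2L^2$. Let $f\in L^2(0,T;H^1_\bullet)$, with $\pa_tf\in L^2(0,T;(H^1_\bullet)')$, satisfy
\begin{equation}\label{hodge}
\langle\pa_tf,\phi\rangle+(v\cdot\na f,\phi)+\nu\fa(f,\phi)=(F,\phi)\qquad\forall\phi\in H^1_\bullet.
\end{equation}
Assume that $f(0)\in L^m$ and $|F|\le\mu(t)|f|+G$, with nonnegative $\mu\in L^1$ and $G\in L^1L^m$. Then $f\in L^\infty L^m$ and
$$\|f(t)\|_{L^m}\le\|f(0)\|_{L^m}+C\int_0^t\big((1+\mu)\|f\|_{L^m}+\|G\|_{L^m}\big).$$
\end{lem}

\begin{proof}
For $k\ge1$, let $\kappa=\min(|f|^{m-2},k)$ and $y(t)=\int_\Omega\int_0^{|f|}\min(\rho^{m-2},k)\rho\,d\rho\,dx$. The field $\phi=\kappa f$ belongs to $H^1_\bullet$. With this test function, the first term of \eqref{hodge} is $y'$ and the second is zero. Moreover,
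$$\na f:\na(\kappa f)\ge\min(1,m-1)\,\kappa|\na f|^2,\qquad\int_\Gamma\kappa|f|^2\le C\int_\Omega\kappa\big(|f|^2+|f||\na f|\big),$$
the latter by the trace theorem in $W^{1,1}$. By \eqref{gaffney} and Young's inequality, $\fa(f,\kappa f)\ge-C\int\kappa|f|^2$. Since $\int\kappa|f|^2\le Cy$ and $(\kappa|f|)^{m'}\le\kappa|f|^2$, we obtain
$$y'\le C(1+\mu)y+C\|G\|_{L^m}\,y^{1/m'}.$$
Thus $y$ is bounded independently of $k$. We integrate the inequality for $y^{1/m}$ and let $k\to\infty$.
\end{proof}

\subsection{Two auxiliary parabolic systems}

Let $\Lambda(\tau,t)=\int_\tau^t(1+\|v\|_{1,\infty})$. A family of operators $E(t,\tau)$, $\tau\le t$, is called \emph{controlled} if its norm is at most $Ce^{C\Lambda(\tau,t)}$. We shall repeatedly use the following consequence of Picard iteration and Gronwall's lemma. Consider a linear Volterra equation whose free term is controlled, and whose kernel is a sum of terms $E(t,\tau)K(\tau)$, with $E$ controlled and $K$ of norm $O(\|v\|_{1,\infty})$. Then it has a unique solution, and the solution operator is controlled.

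For $\nu>0$, consider the problem of finding a divergence-free $f(t)\in H^1_\bullet$ such that
\begin{equation}\label{aux}
\frac d{dt}(f,\phi)+(\curl f\times v,\phi)+\nu(\curl f,\curl\phi)=0\qquad\forall\phi\in H^1_\bullet,\ \div\phi=0.
\end{equation}
By the variational theory of parabolic equations \cite{LM}, it defines a propagator $E_\bullet(t,\tau)$ on $\mP_\bullet L^2$. For data in $H^1_\bullet$, the solution belongs to $CH^1\cap H^1L^2$, also when a source in $L^2L^2$ is added.

\begin{lem}\label{lemE}
The family $E_\rt\mP$ is controlled on $W^{r,m}$ for $0\le r\le1$. The family $E_\rn\mP_\rn$ is controlled on $W^{r,m}$ for $0\le r<1/m$.
\end{lem}

\begin{proof}
Let $f$ solve \eqref{aux} with a smooth datum in $H^1_\bullet$, and let $g=\curl f$. Taking $\phi=\mP_\bullet\psi$ gives
\begin{equation}\label{auxstrong}
\pa_tf+\mP_\bullet(g\times v)+\nu\curl g=0\quad\text{in }L^2L^2.
\end{equation}
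If $\bullet=\rt$, every $\psi\in H^1$ is allowed, so that $g$ is normal. If $\bullet=\rn$, then $g$ is tangent. By \eqref{divcurl}, $g\in L^2H^1_\circ$, where $\circ$ is the type opposite to $\bullet$.

For $\psi\in H^1_\circ$, we test \eqref{auxstrong} against $\curl\psi$, which is fixed by $\mP_\bullet$. The first two terms can be integrated by parts without boundary terms: either $\psi$ is normal, or both $f$ and $g\times v$ are. Hence $g$ satisfies \eqref{hodge} in $H^1_\circ$, with $F=g\cdot\na v$. Lemma \ref{lemLp} gives
$$\|g(t)\|_{L^m}\le e^{C\Lambda(\tau,t)}\|g(\tau)\|_{L^m}.$$
In particular $f\in L^\infty W^{1,m}$. By \eqref{id1}, $f$ satisfies \eqref{hodge} in $H^1_\bullet$ with $F=f\cdot\na v-2\mP_\bullet(D(v)f)$. Lemma \ref{lemLp}, with $G=|F|$, gives the same bound for $f$.

By \eqref{divcurl} and density, $E_\bullet\mP_\bullet$ is controlled on $L^m$, $E_\rt\mP$ is controlled on $W^{1,m}$, and $E_\rn\mP_\rn$ is controlled from $W^{1,m}_0$ to $W^{1,m}$. We conclude by interpolation.
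\end{proof}

\subsection{The degenerate system}

We now consider, for $0\le\nu\le1$ and without any constraint on $\div f$,
\begin{equation}\label{lin}
\pa_tf+v\cdot\na f+\nu\curl\curl f=F,\qquad\nu\curl f\times n\vert_\Gamma=0,\qquad f(0)=f_0.
\end{equation}
A weak solution is a field $f\in CL^2$, with $\nu\curl f\in L^2L^2$, that satisfies \eqref{var} with $(\omega,u,\omega\cdot\na u)$ replaced by $(f,v,F)$. It is strong if $f\in CH^1\cap H^1L^2$ and $\nu\curl f\in L^2H^1_\rn$.

\begin{prop}\label{propS}
For $f_0\in L^2$ and $F\in L^2L^2$, system \eqref{lin} has a unique weak solution $f(t)=S(t,0)f_0+\int_0^tS(t,\tau)F(\tau)d\tau$. It satisfies $\frac12\frac d{dt}\|f\|^2+\nu\|\curl f\|^2=(F,f)$, and it is strong if $f_0\in H^1$ and $F\in L^2H^1$. Moreover:
\begin{enumerate}
\item[(a)] $S$ is controlled on $W^{r,m}$ for $0\le r\le1$.
\item[(b)] The same holds on $W^{r,p}$ for $1<r<1+1/p$, with $\|v\|_{s+1,p}$ in place of $\|v\|_{1,\infty}$ in $\Lambda$.
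\item[(c)] For $0\le r<1+1/p$, $S(t,\tau)f_0\in W^{r,p}$ is jointly continuous in $(t,\tau)$, $f_0\in W^{r,p}$, $v\in C([0,T];X^{s,p})$ and $\nu\in[0,1]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S^0$ be the transport propagator, given by composition with the inverse flow of $v$. It satisfies (a). It also satisfies (b), as one sees by differentiating the transport equation, because $\na v$ is a multiplier of $W^{r-1,p}$. For $\nu=0$ we take $S=S^0$.

\medskip\noindent{\em Step 1. Commutators.} Set
$$K_1f=\mP\big((\na v)^tf\big),\qquad K_2f=K_1\mQ f+\mQ(\mP f\cdot\na v).$$
By \eqref{id0} and \eqref{id2}, for $f\in H^1$,
\begin{equation}\label{comm}
\mP(v\cdot\na f)=\mP(\curl f\times v)-K_1f,\qquad\mQ(v\cdot\na f)=v\cdot\na\mQ f+K_2f.
\end{equation}
Both operators have norm $O(\|v\|_{1,\infty})$ on $L^m$. The field $K_1f$ is tangent and divergence-free, with curl $\sum_k\na f_k\times\na v_k$. With $w=\mP f$, the field $\mQ(w\cdot\na v)$ is curl-free, with divergence $\sum_{i,k}\pa_iw_k\pa_kv_i$. It becomes tangent after adding $((w\cdot\na n)\cdot v)n$, where $n$ is extended smoothly to $\overline\Omega$.

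No second derivative of $v$ appears in these expressions. By \eqref{divcurl} and interpolation, $K_1$ and $K_2$ have norm $O(\|v\|_{1,\infty})$ on the spaces of (a), and $O(\|v\|_{s+1,p})$ on those of (b).

\medskip\noindent{\em Step 2. Construction, and proof of (a).} Let $\nu>0$, $f_0\in H^1$, $F\in L^2H^1$. We solve in $CH^1$ the Volterra equation $f=w+q$, where
\begin{equation}\label{volterra}
\begin{aligned}
w(t)&=E_\rt(t,0)\mP f_0+\int_0^tE_\rt(t,\tau)(\mP F+K_1f)\,d\tau,\\
q(t)&=S^0(t,0)\mQ f_0+\int_0^tS^0(t,\tau)(\mQ F-K_2f)\,d\tau.
\end{aligned}
\end{equation}
Since $w=\mP w$, we have $\mQ f=\mQ q$. Apply $\mP$ to the equation $\pa_tq+v\cdot\na q=\mQ F-K_2f$. As $\mP(v\cdot\na\mQ q)=-K_1\mQ q=-\mP K_2f$, we get $\pa_t\mP q+\mP(v\cdot\na\mP q)=0$. Thus $\|\mP q\|$ is constant, and $\mP q=0$. Therefore $w=\mP f$ and $q=\mQ f$, and \eqref{comm} shows that $f$ is a strong solution of \eqref{lin}. Lemma \ref{lemE} and \eqref{volterra} give (a).

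For all $\nu\in[0,1]$, strong solutions obey the energy identity, which yields weak solutions by density. The adjoint of \eqref{lin} is the same system with reversed time and drift $-v$. Its strong solutions are admissible test functions for weak solutions, which proves uniqueness.

\medskip\noindent{\em Step 3. Proof of (b).} By \eqref{volterra}, it is enough to bound $E_\rt\mP$ on $W^{r,p}$. Let $g(t)=\curl E_\rt(t,\tau)\mP f_0$. We saw that $g$ solves \eqref{hodge} in $H^1_\rn$ with $F=g\cdot\na v$. By \eqref{id1}, this gives
$$g(t)=E_\rn(t,\tau)\curl f_0+2\int_\tau^tE_\rn(t,t')\mP_\rn\big(D(v)g\big)(t')\,dt'.$$
Since $r-1<1/p$, Lemma \ref{lemE} bounds $g$ in $W^{r-1,p}$, and \eqref{divcurl} concludes.

\medskip\noindent{\em Step 4. Proof of (c).} By (a), (b) and density, we may fix a smooth $f_0$. Then $S(t,\tau)f_0$ is locally bounded in $W^{r',p}$ for some $r'>r$, so that continuity in $L^2$ is enough. Two solutions with parameters $(v,\nu)$ and $(\tilde v,\tilde\nu)$ are bounded in $H^1$, and the energy identity gives $\|f-\tilde f\|^2\le C(\|v-\tilde v\|_{L^\infty}+|\nu-\tilde\nu|)$, uniformly in $(t,\tau)$. For fixed $(v,\nu)$, $\pa_tS(t,\tau)f_0$ is bounded in $L^2L^2$ uniformly in $\tau$. Together with $S(t,\tau)=S(t,\tau')S(\tau',\tau)$, this gives continuity in $(t,\tau)$.
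\end{proof}

\section{Uniform well-posedness}

This section contains the proof of Theorem \ref{thmWP}. We use the same linearization as \cite{DGV}, and follow Kato's scheme for quasilinear evolution equations \cite{Ka1}.

\subsection{Meaning of the boundary condition}\label{par_bc}

Let $u$ be a solution with $\nu>0$, and $w=\mP\omega$. For divergence-free $\phi\in H^1_\rt$, we insert $u\cdot\na\phi=\curl(\phi\times u)+\phi\cdot\na u$ in \eqref{var} and find
\begin{equation}\label{eqw}
\frac d{dt}(w,\phi)+\nu(\curl w,\curl\phi)=\big(2D(u)\omega-\curl w\times u,\phi\big).
\end{equation}
The source is in $L^2L^2$. As for \eqref{auxstrong}, parabolic regularity gives $-\Delta u=\curl w\in L^2_{loc}((0,T];H^1_\rn)$, and this holds up to $t=0$ if $\omega_0\in H^1$.

Conversely, assume that $\Delta u$ has this regularity, or that $\nu=0$. Testing the vorticity equation against $\chi_\delta\phi$ and letting $\delta\to0$ gives \eqref{var}, because $u\cdot\na\chi_\delta\to0$ in $L^4$ by Hardy's inequality.

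\subsection{The iteration}

Let $R=\|u_0\|_{s+1,p}$. Let $v\in C([0,T];X^{s,p})$ have norm at most $M$, with $(1+M)T\le1$. By Proposition \ref{propS}, the equation
\begin{equation}\label{duhamel}
\omega(t)=S(t,0)\omega_0+\int_0^tS(t,\tau)(\omega\cdot\na v)\,d\tau
\end{equation}
has a unique solution in $CW^{s,p}$, and $\sup\|\omega\|_{s,p}^2+\nu\int_0^T\|\curl\omega\|^2\le CR^2$.

This field is divergence-free. Indeed, let $\psi(t)\in C^1_c(\Omega)$ be transported by $v$. Then $\phi=\na\psi$ solves $\pa_t\phi+v\cdot\na\phi=-(\na v)^t\phi$. We test against spatial mollifications of $\phi$, which are curl-free. Friedrichs' lemma gives $\frac d{dt}(\omega,\na\psi)=0$, and $\psi$ is arbitrary at any given time.

We define
$$u(t)=u_0-\int_0^t\mP(\omega\times v+\nu\curl\omega),$$
so that $\curl u=\omega$. Let $(h_i)$ be an orthonormal basis of the range of $\Pi$, and write $h_i=\curl\phi_i$ with $\phi_i$ smooth. Testing the equation for $\omega$ against $\phi_i$ and using \eqref{id0}, we obtain an identity without viscosity:
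\begin{equation}\label{harm}
\frac d{dt}\big[(u,h_i)-(\omega,\phi_i)\big]=-\big(\omega,\na(v\cdot\phi_i)\big).
\end{equation}
With \eqref{divcurl}, this shows that $u\in CX^{s,p}$, with norm at most $C_1R$, where $C_1\ge1$ does not depend on $M$. For $M=C_1R$, the map $v\mapsto u$ thus preserves the ball of radius $M$.

\subsection{Stability estimate}

When $s<1$, the gradient of $\omega$ is not available, and we estimate differences of vorticities in a negative norm. Choose $0<\alpha<1$ and $m>3/\alpha$ such that $W^{s,p}\subset W^{\alpha,m}$; this is possible since $W^{s,p}$ embeds in a H\"older space. Let $v,\tilde v$ lie in the ball, with images $u,\tilde u$. Set $Y=v-\tilde v$, $U=u-\tilde u$ and $\eta=\curl U$. We claim that
\begin{equation}\label{stab}
\|U(t)\|_{\alpha,m}\le CM\int_0^t\big(\|U\|_{\alpha,m}+\|Y\|_{\alpha,m}\big).
\end{equation}

Let $\phi$ be the strong solution of the adjoint of \eqref{lin}, with no source and with smooth final value $\phi(t)$. By Proposition \ref{propS}(a), $\|\phi(\tau)\|_{1-\alpha,m'}\le C\|\phi(t)\|_{1-\alpha,m'}$. Testing both equations against $\phi$ gives
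$$(\eta(t),\phi(t))=\int_0^t\ell(\phi)\,d\tau,\qquad\ell(\phi)=(\tilde\omega,Y\cdot\na\phi)+(\tilde\omega\cdot\na Y+\eta\cdot\na v,\phi).$$
For compactly supported $\phi\in H^1$,
$$\ell(\phi)=-\sum_k(G_k,\na\phi_k),\qquad G_k=Y_k\tilde\omega-\tilde\omega_kY+U\times\na v_k.$$
Now $W^{\alpha,m}$ is an algebra. Since $1-\alpha<1/m'$, interpolation shows that the divergence maps it to $(W^{1-\alpha,m'})'$. Hence
$$|\ell(\phi)|\le CM\big(\|U\|_{\alpha,m}+\|Y\|_{\alpha,m}\big)\|\phi\|_{1-\alpha,m'}.$$
This extends to all $\phi\in H^1$. Indeed $\chi_\delta\phi\to\phi$ in $W^{1-\alpha,m'}$, and $\ell(\chi_\delta\phi)\to\ell(\phi)$ because $|Y\cdot\na d|\le Cd$. The norm of $\eta(t)$ in $(W^{1-\alpha,m'})'$ is therefore bounded by the right-hand side of \eqref{stab}. So is $\|\Pi U(t)\|$, since \eqref{harm} gives
$$(U,h_i)=(\eta,\phi_i)-\int_0^t\!\int_\Gamma\big(U\times\na(v\cdot\phi_i)+(Y\cdot\phi_i)\tilde\omega\big)\cdot n$$
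and $W^{\alpha,m}\subset C(\overline\Omega)$. Estimate \eqref{stab} now follows from \eqref{negative}.

\subsection{Existence, uniqueness and continuous dependence}

Take $T=T_0$ with $c$ small, and fix $s'\in(3/p,s)$. By \eqref{stab}, the iterates of $v\mapsto u$, started from $v=u_0$, converge in $CW^{\alpha,m}$. By interpolation they converge in $CX^{s',p}$. The limit $u$ is a solution and obeys the bound of (i). It satisfies \eqref{duhamel} with $v=u$, and $\omega\cdot\na u\in L^\infty W^{s,p}$. Proposition \ref{propS}(c), used with $s'$ in place of $s$ and with $r=s$, shows that $u\in CX^{s,p}$. Any solution in this class is a fixed point of the iteration, so that \eqref{stab} on short successive intervals gives uniqueness. This proves (i).

For (ii), by repeating the argument finitely many times, we may work on an interval where (i) applies to all $u^k$. There $u^k$ is bounded in $CX^{s,p}$, and $\pa_tu^k$ in $L^2L^2$. The sequence is thus relatively compact in $CX^{s',p}$. Its limit points are solutions with parameters $(u_0,\nu)$, so $u^k\to u$ in this space by uniqueness. By Proposition \ref{propS}(c), the propagators $S^k(t,\tau)$ converge to $S(t,\tau)$, uniformly in $(t,\tau)$ and on compact subsets of $W^{s,p}$. Subtracting the formulas \eqref{duhamel} and using \eqref{divcurl}, we find
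$$\|(u^k-u)(t)\|_{s+1,p}\le o(1)+C\int_0^t\|\omega^k\cdot\na u^k-\omega\cdot\na u\|_{s,p}\le o(1)+C\int_0^t\|u^k-u\|_{s+1,p}.$$
Gronwall's lemma gives (ii).

\subsection{Extra regularity}

Let $(s,p)=(1,6)$. The solution of \eqref{duhamel} is then strong. By \eqref{comm}, $q=\mQ\omega$ satisfies
\begin{equation}\label{eqq}
\pa_tq+v\cdot\na q=L(v)q:=\mQ(q\cdot\na v)-\mP\big((\na v)^tq\big).
\end{equation}
For $\nu>0$, testing against $\curl\psi$ with $\psi\in H^1_\rn$ shows that $j=\curl\omega$ satisfies \eqref{hodge} in $H^1_\rn$, with source
\begin{equation}\label{eqj}
G(v,\omega)=\curl(\omega\cdot\na v)-\sum_k\na v_k\times\pa_k\omega.
\end{equation}

Assume the hypotheses of (iii), and let $v\in L^\infty H^3$ lie in the ball. We have $j(0)\in H^1_\rn$, and $G-v\cdot\na j$ is bounded in $L^2L^2$ in terms of $R$. Parabolic regularity bounds $j$ in $L^\infty H^1\cap L^2H^2$, hence $\mP\omega$ in $L^\infty H^2\cap L^2H^3$, in terms of $\nu$ and $\|u_0\|_{3,2}$ only. Next,
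$$\|L(v)q\|_{2,2}\le C\big(\|v\|_{1,\infty}\|q\|_{2,2}+\|v\|_{3,2}\|q\|_{L^\infty}\big).$$
The $H^2$ transport estimate for \eqref{eqq} then gives $\|u(t)\|_{3,2}\le C+C\int_0^t\|v\|_{3,2}$, with $C$ depending on $\nu$ and $u_0$. All iterates are therefore bounded by $Ce^{Ct}$ in $H^3$, which proves (iii) on $[0,T_0]$. By weak continuity, $u(T_0)$ satisfies the same hypotheses, and we can repeat the argument up to any $T<T^*$. The proof of Theorem \ref{thmWP} is complete.

\medskip
We record one more bound for solutions in $X^{1,6}$. Since $\|\omega\cdot\na u\|_{1,6}\le C\|u\|_{1,\infty}\|u\|_{2,6}$, Proposition \ref{propS}(a), \eqref{duhamel} and \eqref{harm} give a constant $C_2\ge1$ such that
\begin{equation}\label{tame}
\|u(t)\|_{k,m}\le C_2\|u_0\|_{k,m}\exp\Big(C_2\int_0^t(1+\|u\|_{1,\infty})\Big),\qquad(k,m)=(1,2)\text{ or }(2,6).
\end{equation}

\section{Ill-posedness}

We turn to Theorem \ref{thmIP}. Here $\nu>0$ is fixed. Let $\beta=s-1/p\in(0,2/p]$. On $\R^2$, we use the Besov seminorm
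$$[f]^p=\int_{\R^2}\|\delta_h^2f\|_{L^p}^p\,\frac{dh}{|h|^{2+\beta p}},\qquad\delta_h^2f=f(\cdot+h)+f(\cdot-h)-2f.$$
For $\Sigma_0\in C_c^\infty(\R^2)$, we denote by $\Sigma$ the global smooth solution of the two-dimensional Euler equation $\pa_\tau\Sigma+\na^\perp\Delta^{-1}\Sigma\cdot\na\Sigma=0$. The following lemma belongs to the known ill-posedness theory of this equation \cite{BL,EJ,CMO}. We prove it in Appendix \ref{app}, in the form that we need.

\begin{lem}\label{lem2D}
For every $\delta\in(0,1]$, there are $\tau_0\in(0,\delta]$ and $\Sigma_0\in C_c^\infty(\R^2)$ with zero mean, such that $[\Sigma_0]\le\delta$ and $[\Sigma(\tau_0)]\ge1/\delta$.
\end{lem}

\subsection{The Euler equation on the wall}

Let $u$ be a solution and $\sigma=\omega\cdot n\vert_\Gamma$. Taking $\phi=\na\psi$ in \eqref{var} gives
$$\frac d{dt}\int_\Gamma\sigma\psi=\big(\omega,\na(u\cdot\na\psi)\big)=\int_\Gamma\sigma\,u\cdot\na\psi,$$
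which is \eqref{wall}. Choose coordinates $x=(x',x_3)$ in which $\Omega=\{x_3<\varphi(x')\}$ near $0$, with $\varphi(0)=0$ and $\na\varphi(0)=0$. A prime denotes the first two components of a vector. Set
$$\hat f(x)=f(x',x_3+\varphi(x')),\qquad\tilde\sigma(x')=\sqrt{1+|\na\varphi|^2}\,\sigma(x',\varphi(x')).$$
On $\{x_3=0\}$, near the origin, we have $\hat u_3=\hat u'\cdot\na\varphi$ and
\begin{equation}\label{chart}
\pa_t\tilde\sigma+\div(\tilde\sigma\hat u')=0,\qquad\tilde\sigma=\pa_1\hat u_2-\pa_2\hat u_1+\pa_2\varphi\,\pa_1\hat u_3-\pa_1\varphi\,\pa_2\hat u_3.
\end{equation}

Consider a sequence $\eps\to0$, amplitudes $A=A_\eps\ge1$, and solutions $u=u^\eps$ on $[0,T_\eps/A]$, with $T_\eps\le1$. Let $\gamma=\gamma^\eps(t)$ be $C^1$ curves on $\Gamma$ such that $\sup(|\gamma|+|\dot\gamma|/A)\to0$. With $t=\tau/A$ and $x=(\gamma'(t),0)+\eps y$, define
$$V^\eps(\tau,y)=\frac{\hat u(t,x)-\dot\gamma(t)}{A\eps},\qquad\Sigma^\eps(\tau,y')=\frac{\tilde\sigma(t,x')}A,\qquad J^\eps(\tau,y)=\frac\eps A\,\widehat{\Delta u}(t,x),$$
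for $y_3\le0$ and $|y|\le c/\eps$. Local norms are taken up to $\{y_3=0\}$.

\begin{lem}\label{lemzoom}
Assume that $|V^\eps|\le C(1+|y|)^{1/2}$, that $V^\eps$ is bounded in $L^\infty H^2_{loc}$, and that $\Sigma^\eps$ is bounded in $L^\infty L^4$. Assume also that $J^\eps\to0$ in $L^2L^2_{loc}$ and $\Sigma^\eps(0)\to\Sigma_0\in C_c^\infty$ in $L^2_{loc}$. Then there is a continuous $b:[0,1]\to\R^2$ such that, along a subsequence,
$$\Sigma^\eps(\tau)-\Sigma(\tau,\cdot-b(\tau))\to0\quad\text{in }L^2_{loc},\text{ uniformly for }\tau\le T_\eps.$$
If $V^\eps$ is bounded in $L^\infty(L^6\cap W^{1,\infty})$, one can take $b=0$.
\end{lem}

\begin{proof}
By \eqref{chart}, $\pa_\tau\Sigma^\eps+\div(\Sigma^\eps(V^\eps)')=0$ on $\{y_3=0\}$. Thus $\Sigma^\eps$ is bounded in $L^\infty H^{1/2}_{loc}$ and $\pa_\tau\Sigma^\eps$ in $L^\infty H^{-1}_{loc}$. After time $T_\eps$, we keep $\Sigma^\eps$ constant and set $V^\eps=0$. Along a subsequence, $T_\eps\to T_*$, $\Sigma^\eps\to\Sigma^*$ in $C([0,1];L^2_{loc})$, and $V^\eps\to V$ weakly* in $L^\infty H^2_{loc}$. It remains to identify $\Sigma^*$ on $[0,T_*]$.

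Since $\na\varphi(x')\to0$ locally uniformly in $y$, both $\div V^\eps$ and $\Delta V^\eps-J^\eps$ tend to $0$ in $L^2_{loc}$. On $\{y_3=0\}$, we have $V_3^\eps=(V^\eps)'\cdot\na\varphi+O(|\dot\gamma||y|/A)$. Hence, for almost every $\tau<T_*$, $V$ is harmonic and divergence-free in the half-space, with $V_3=0$ on the boundary. By odd reflection and Liouville's theorem, $V_3\equiv0$.

The trace $W$ of $V'$ is therefore divergence-free in $\R^2$. It belongs to $L^\infty W^{1,4}_{loc}$, it grows sublinearly, and
$$\pa_\tau\Sigma^*+\div(\Sigma^*W)=0,\qquad\pa_1W_2-\pa_2W_1=\Sigma^*.$$
For such a field, solutions of the transport equation are unique in $L^\infty L^4$ \cite[Theorem II.2]{DL}. Mollifying $W$ produces a bounded, compactly supported solution, so $\Sigma^*$ has these properties. By Liouville's theorem again, $W=\na^\perp\Delta^{-1}\Sigma^*+\dot b(\tau)$, with $b$ Lipschitz and $b(0)=0$. Then $\Sigma^*(\tau,\cdot+b(\tau))$ solves the Euler equation. Bounded, compactly supported vorticities are unique, by Yudovich's theorem \cite[Chapter 8]{MB}, so it equals $\Sigma(\tau)$. Under the last assumption of the lemma, $W$ tends to zero at infinity, and $\dot b=0$.
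\end{proof}

\subsection{Norm inflation}\label{par_infl}

Let $\Sigma$ be given by Lemma \ref{lem2D}, and take $A=\eps^{s-3/p}$. Then $A\ge1$ and $A\eps^2\to0$.

For $\tau\le1$, let $\bar\sigma(\tau)$ be the function on $\Gamma$, supported near $0$, whose expression $\tilde\sigma$ is $A\Sigma(\tau,x'/\eps)$. It has zero mean on each component of $\Gamma$. Let $\bar q(\tau)$ be the gradient of the harmonic function with normal derivative $\bar\sigma(\tau)$. Let $\bar u=\mP\bar u$ be the smooth field with $\curl\bar u=\bar q$ and $\Pi\bar u=0$. Note that $\Delta\bar u=0$.

The gradient $q$ of a harmonic function satisfies $\|q\|\le C\|q\cdot n\|_{L^{4/3}(\Gamma)}$, since $H^1$ functions have traces in $L^4$. For $r>1/m$, the norm $\|q\|_{r,m}$ is equivalent to that of $q\cdot n$ in the trace space $B^{r-1/m}_{m,m}(\Gamma)$ \cite{Tr}. By scaling,
\begin{equation}\label{data}
\|\bar u(0)\|_{s+1,p}\le C\big([\Sigma_0]+\eps^\beta\|\Sigma_0\|_{L^p}\big),
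\end{equation}
with $C$ independent of $\Sigma_0$. In the same way, if
$$N(u)=A^{-1}\big(\eps^{-3/2}\|u\|_{1,2}+\eps^{1/2}\|u\|_{2,6}\big),$$
then $N(\bar u(\tau))\le K$ for $\tau\le1$, with $K$ independent of $\eps$. The Gagliardo-Nirenberg inequality reads
\begin{equation}\label{GN}
\|u\|_{1,\infty}\le C_3\|u\|_{1,2}^{1/4}\|u\|_{2,6}^{3/4}\le C_3A\,N(u).
\end{equation}

Let $u$ be the solution in $X^{1,6}$ with datum $\bar u(0)$. Set $K'=C_2K\exp(C_2(2+C_3K))$. Let $T_\eps\in(0,1]$ be maximal such that $u$ exists on $[0,T_\eps/A]$ with $N(u)\le2K'$. This time is well defined by Theorem \ref{thmWP}. We show that $T_\eps=1$ for small $\eps$. In the next three steps, constants may depend on $\Sigma$ and $\nu$.

\medskip\noindent{\em Step 1. The gradient part.} We apply Lemma \ref{lemzoom} with $\gamma=0$. The bound on $N(u)$ shows that $V^\eps$ is bounded in $L^6\cap W^{1,\infty}$, and $\na^2V^\eps$ in $L^6$. It also gives $\|u\|_{L^\infty}\le C\|u\|_{L^6}^{2/3}\|u\|_{1,\infty}^{1/3}\le CA\eps$. By \eqref{wall}, $\sigma$ stays supported within distance $C\eps$ of $0$. Thus $\Sigma^\eps$ is bounded, with support in a fixed ball. The energy identity for $\omega$ gives $\int\|\Delta u\|^2dt\le CA^2\eps^3$, that is,
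$$\int_0^{T_\eps}\|J^\eps\|_{L^2}^2\,d\tau\le CA\eps^2\to0.$$
The lemma applies to every sequence $\eps\to0$, with $b=0$. Hence $\Sigma^\eps-\Sigma\to0$ in $L^2$ and in $L^{4/3}$, uniformly on $[0,T_\eps]$, and
$$\|\mQ\omega(t)-\bar q(At)\|\le C\|\sigma(t)-\bar\sigma(At)\|_{L^{4/3}(\Gamma)}=o(A\eps^{3/2}).$$

\noindent{\em Step 2. The diffusive part.} The field $w=\mP\omega$ vanishes initially. By \eqref{eqw} and \eqref{id0},
$$\frac12\frac d{dt}\|w\|^2+\nu\|\curl w\|^2=\big(D(u)(2\omega-w),w\big)\le C\|\na u\|_{L^3}\|\omega\|\,\|w\|_{L^6}.$$
We have $\|\na u\|_{L^3}\le CA\eps$, $\|\omega\|\le CA\eps^{3/2}$ and $\|w\|_{L^6}\le C(\|\curl w\|+\|w\|)$. It follows that $\frac d{dt}\|w\|^2\le\|w\|^2+CA^4\eps^5$. For $t\le T_\eps/A$, this gives $\|w\|^2\le CA^3\eps^5=o(A^2\eps^3)$.

\medskip\noindent{\em Step 3. Continuation.} Let $Z=u(t)-\Pi u(t)-\bar u(At)$. By Steps 1 and 2, $\|Z\|_{1,2}=o(A\eps^{3/2})$, while $\|Z\|_{2,6}\le CA\eps^{-1/2}$. So $\|Z\|_{1,\infty}=o(A)$ by \eqref{GN}. Also $\|\Pi u\|_{1,\infty}\le C\|u\|=o(A)$. For small $\eps$, we deduce that $\|u\|_{1,\infty}\le(C_3K+1)A$, and \eqref{tame} yields $N(u)\le K'$ on $[0,T_\eps/A]$. By maximality, $T_\eps=1$.

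\medskip
Let $t_0=\tau_0/A\le\delta$. Our choice of $A$ gives $[\tilde\sigma(t_0)]=[\Sigma^\eps(\tau_0)]$. By the trace theorem and Fatou's lemma,
$$\liminf_{\eps\to0}\|\omega(t_0)\|_{s,p}\ge c\,[\Sigma(\tau_0)]\ge c/\delta,$$
where $c$ depends only on $\Omega,s,p$. Together with \eqref{data}, and as $\delta$ is arbitrary, this proves Theorem \ref{thmIP}(i).

\subsection{Non-existence for generic $H^1$ vorticity}

Now $(s,p)=(1,2)$, so that $\beta=1/2$ and $A=\eps^{-1/2}$. For an integer $M\ge1$, let $\mathcal F_M$ be the set of data having a solution on $[0,1/M]$ with $\|u(t)\|_{2,2}\le M$. It is enough to show that $\mathcal F_M$ is nowhere dense in $X^{1,2}$.

Suppose that it is dense in a ball, whose centre $u_*$ we may take smooth. Apply Lemma \ref{lem2D} with a small $\delta$. By \eqref{data}, $u_*+\bar u(0)$ lies in the ball for small $\eps$. Choose a datum in $\mathcal F_M$ at distance at most $\eps$ from it, and a corresponding solution $u$.

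The field $u$ is continuous in $(t,x)$, tangent, and bounded in $C^{1/2}(\overline\Omega)$. By Peano's theorem, there is a curve on $\Gamma$ with $\dot\gamma=u(t,\gamma)$ and $\gamma(0)=0$. For $t\le1/A$, it satisfies $|\gamma|+|\dot\gamma|/A\le CM\sqrt\eps$. We check the assumptions of Lemma \ref{lemzoom}, with $T_\eps=1$. By scaling,
$$|V^\eps|\le CM|y|^{1/2},\qquad\|\na V^\eps\|_{L^6}+\|\na^2V^\eps\|_{L^2}+\|\Sigma^\eps\|_{L^4}\le CM.$$
Moreover $\Sigma^\eps(0)\to\Sigma_0$ in $L^4_{loc}$, since $u_*$ contributes $O(1/A)$. The source in \eqref{eqw} is bounded in $L^2$ by $CM^2$, and $\omega_0\in H^1$. By Paragraph \ref{par_bc}, $\Delta u$ is bounded in $L^2H^1\subset L^2L^6$, in terms of $M$ and $\nu$. Hence
$$\int_0^1\|J^\eps\|_{L^6}^2\,d\tau\le A\eps^2\int_0^{1/A}\|\Delta u\|_{L^6}^2\,dt\to0.$$

Along a subsequence, $\Sigma^\eps(\tau_0)$ therefore converges almost everywhere to a translate of $\Sigma(\tau_0)$. Let $\zeta$ be a fixed cutoff supported in the chart and equal to $1$ near $0$. The trace theorem gives $[\zeta\tilde\sigma(\tau_0/A)]\le CM$, with $C$ depending only on $\Omega$. By scaling and Fatou's lemma,
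$$1/\delta\le[\Sigma(\tau_0)]\le CM.$$
This is false for small $\delta$, and Theorem \ref{thmIP} is proved.

\section{Boundary layer analysis}

We prove Theorem \ref{thmBL}. Set $U=u^\nu-u$, $\eta=\curl U$, $j^\nu=\curl\omega^\nu$, $j=\curl\omega$ and $g=j^\nu-j$.

\subsection{Rates of convergence}

In case (i), Theorem \ref{thmWP}(ii) bounds $u^\nu$ in $C([0,T];W^{2,p})$ for small $\nu$. By \eqref{id2},
$$\pa_tU+u^\nu\cdot\na U=\mQ(U\cdot\na u^\nu)-\mP(U\cdot\na u)+\nu\mP\Delta u^\nu.$$
Thus $\|U(t)\|_{L^p}\le C\int_0^t(\|U\|_{L^p}+\nu)$, which proves (i).

Let now $u$ be smooth. Then $u^\nu$ is bounded in $W^{2,6}$, and $\|U\|\le C\nu$. From \eqref{divcurl}, applied to $U$ and $\mP\eta$, and from interpolation,
\begin{equation}\label{U2}
\|U\|_{2,2}\le C\big(\|g\|+\|\mQ\eta\|_{1,2}+\nu\big).
\end{equation}
By \eqref{eqq}, with $q=\mQ\omega$,
$$(\pa_t+u^\nu\cdot\na)\mQ\eta=L(u^\nu)\mQ\eta+L(U)q-U\cdot\na q,\qquad\text{so}\quad\|\mQ\eta(t)\|_{1,2}\le C\int_0^t\|U\|_{2,2}.$$
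To estimate $g$, we cut off the Euler field near the wall, in the manner of Kato \cite{Ka2}. Let $\tilde j=\chi_{\sqrt\nu}\,j\in H^1_0$. We have $\pa_tj+u\cdot\na j=G(u,\omega)$, with $G$ given by \eqref{eqj}, and $|u^\nu\cdot\na d|\le Cd$. Therefore
$$\|\tilde j-j\|+\sqrt\nu\,\|\tilde j\|_{1,2}+\|(\pa_t+u^\nu\cdot\na)\tilde j-G(u,\omega)\|\le C\nu^{1/4}.$$
Moreover $\|G(u^\nu,\omega^\nu)-G(u,\omega)\|\le C\|U\|_{2,2}$. Testing the equation for $j^\nu$ against $z=j^\nu-\tilde j\in H^1_\rn$ gives
$$\frac d{dt}\|z\|^2+\nu\fa(z,z)\le C\big(\sqrt\nu+\|z\|^2+\|U\|_{2,2}^2\big),\qquad\|z(0)\|^2\le C\sqrt\nu.$$
With \eqref{U2}, Gronwall's lemma for $\|z\|^2+\|\mQ\eta\|_{1,2}^2$ yields
\begin{equation}\label{gbound}
\sup_{[0,T]}\|U\|_{2,2}^2+\nu\int_0^T\|g\|_{1,2}^2\le C\sqrt\nu.
\end{equation}
Finally, the energy estimate for $\eta$ gives $\frac12\frac d{dt}\|\eta\|^2\le C(\|\eta\|^2+\nu^2)-\nu(j,g)$, and
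$$|(j,g)|\le|(j-\tilde j,g)|+|(\curl\tilde j,\eta)|\le C\sqrt\nu+C\nu^{-1/4}\|\eta\|.$$
Hence $\frac d{dt}\|\eta\|^2\le C(\|\eta\|^2+\nu^{3/2})$, which completes the proof of (ii).

\subsection{Lower bound}

For $x\in\Gamma$ and $0<Z<c/\sqrt\nu$, let $\mathcal G(t,x,Z)=g(t,x-\sqrt\nu Zn(x))$. By \eqref{gbound} and the boundary condition,
$$\int_0^T\!\int_\Gamma\|\mathcal G(t,x,\cdot)\|_{H^1}^2\le C,\qquad|\mathcal G(t,x,0)|\ge|j\times n|(t,x).$$
By Chebyshev's inequality, there are $c_0,C_0>0$ independent of $\nu$, and a set of $(t,x)$ of measure at least $c_0$, on which $|\mathcal G(t,x,0)|\ge4c_0$ and $\|\mathcal G(t,x,\cdot)\|_{H^1}\le C_0$.

For such $(t,x)$, we have $|\mathcal G|\ge2c_0$ for $Z\le(2c_0/C_0)^2$. We also have $|\mathcal G|\le c_0$ on a subset of measure at least $1$ of the interval $I=(0,1+(C_0/c_0)^2)$. So the $L^p(I)$ norm of $\mathcal G$, and its $W^{\theta,p}(I)$ seminorm for $0<\theta<1$, are bounded below. In a collar of $\Gamma$, the $W^{\theta,p}$ norm dominates the norm of $L^p(\Gamma;W^{\theta,p}(0,c))$. Undoing the scaling, we obtain
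$$\int_0^T\|g\|_{\theta,p}^p\ge c\,\nu^{(1-\theta p)/2},\qquad0\le\theta<1.$$
With $\theta=s-1$, this is the bound in (iii).

It remains to give the example. As in \cite{BC2} for the condition $\omega\times n=0$, the point is that the Euler flow does not preserve the viscous boundary condition. Let $x_0\in\Gamma$, let $e$ be a unit tangent vector at $x_0$, and $H=e\otimes e-\frac13I$. The field $\omega_0=e+H(x-x_0)$ has zero divergence and curl in $\R^3$. It is thus the curl of a smooth $u_0=\mP u_0$, and $\Delta u_0=0$. The Euler solution is smooth for small times \cite{BB}. By \eqref{id0}, $\pa_tj\vert_{t=0}=\curl(2D(u_0)\omega_0)$. Since $\curl(2D(u_0)e)=e\cdot\na\omega_0$ and $D(u_0)$ is symmetric,
$$\pa_tj(0,x_0)=He+2\,e\times D(u_0)(x_0)e.$$
The component along $e$ equals $2/3$. Hence $j(t,x_0)\times n\ne0$ for all small $t>0$, and Theorem \ref{thmBL} is proved.

\section{Final comments}

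Theorems \ref{thmWP} and \ref{thmBL} support the numerical use of \eqref{BC} in three dimensions. In any smooth geometry, a regular Euler flow is approximated on every compact interval of its lifespan, with an error of order $\nu$ in $L^p$, as in a domain without walls. Theorem \ref{thmIP} shows the cost. The normal vorticity at the wall is never dissipated, and can develop arbitrarily small scales at fixed viscosity. This mechanism is absent under the conditions of \cite{XX2}, which correspond to the invariant state $\sigma=0$ of \eqref{wall}.

Two questions are not settled here. First, we do not treat $s\le1/p$, where $\omega\cdot n$ need not be a function. This range includes $\omega_0\in L^2$, and the problem of Leray solutions raised in \cite{DGV} lies further below. Second, norm inflation is proved for all $1/p<s\le3/p$, but non-existence only for $H^1$ vorticity.

\appendix

\section{Norm inflation for 2D Euler - Proof of Lemma \ref{lem2D}}\label{app}

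The method is that of Bourgain and Li \cite{BL}: an odd vorticity creates a large deformation, which then acts on a small oscillation. Let $M>1$ be large.

\medskip\noindent{\em Step 1. Large deformation.} Take a nonzero $\phi\in C_c^\infty(\{1<|x|<2\})$, odd in each variable, with $x_1x_2\phi\ge0$. Set
$$\bar\Sigma_0=a_N\sum_{k=1}^N\phi(2^kx),\qquad a_N=N^{-(1+1/p)/2}.$$
Since $p>1$,
$$\|\delta_h^2\bar\Sigma_0\|_{L^p}\le Ca_N\sum_{k=1}^N2^{-2k/p}\min(1,4^k|h|^2)\le Ca_N\min\big(1,|h|^{2/p},2^{N(2-2/p)}|h|^2\big).$$
As $0<\beta\le2/p$, this gives $[\bar\Sigma_0]\le Ca_NN^{1/p}$, which tends to $0$ as $N\to\infty$. On the other hand, $Na_N\to\infty$.

By symmetry, the flow $\Phi_\tau$ of the corresponding Euler solution preserves the origin, the axes and the quadrants. The velocity gradient at the origin is $\mathrm{diag}(\mu,-\mu)$, where
$$\mu(\tau)=\frac1\pi\int\frac{\Phi_{\tau,1}\Phi_{\tau,2}}{|\Phi_\tau|^4}\,\bar\Sigma_0\,dx.$$
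Suppose that $|D\Phi_\tau|\le M$ everywhere, in operator norm, for all $\tau\le\delta$. Since $\det D\Phi_\tau=1$, the inverse flow is also $M$-Lipschitz. Hence $|\Phi_{\tau,i}(x)|\ge|x_i|/M$ and $|\Phi_\tau(x)|\le M|x|$, so that $\mu\ge cM^{-6}Na_N$. Then $M\ge|D\Phi_\delta(0)|\ge\exp(c\delta M^{-6}Na_N)$, which is false for large $N$.

We can therefore fix $N$ with $[\bar\Sigma_0]\le\delta/2$, a time $\tau_0\in(0,\delta]$, a unit vector $\xi$ and a ball $B$, such that $\zeta(x)=D\Phi_{\tau_0}(x)^{-t}\xi$ satisfies $|\zeta|\ge M$ on $B$.

\medskip\noindent{\em Step 2. Oscillation.} Take $b\in C_c^\infty(B)$ with $\|b\|_{L^p}=M^{-\beta/2}$, and set
$$\Sigma_0^\lambda=\bar\Sigma_0+\rho_\lambda,\qquad\rho_\lambda=\lambda^{-1-\beta}\,\xi\cdot\na\big(b\sin(\lambda\xi\cdot x)\big).$$
This datum has zero mean. From $[f]\le C\|f\|_{L^p}^{1-\beta/2}\|\na^2f\|_{L^p}^{\beta/2}$, we get $\limsup_{\lambda\to\infty}[\rho_\lambda]\le CM^{-\beta/2}$.

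Choose $\alpha\in(0,1)$ with $\beta-1<\alpha<\beta$. Then $\rho_\lambda\to0$ in $C^\alpha$. Let $\Phi^\lambda$ be the flow of the solution $\Sigma^\lambda$ at time $\tau_0$, and $\Psi^\lambda$ its inverse. By the global H\"older theory \cite[Chapter 4]{MB}, $D\Phi^\lambda$ and $D\Psi^\lambda$ are bounded in $C^\alpha$. By compactness and uniqueness, these maps converge in $C^1_{loc}$ to $\Phi_{\tau_0}$ and its inverse. For fixed $h$, uniformly for $x\in B$,
$$\Psi^\lambda\big(\Phi^\lambda(x)\pm h/\lambda\big)=x\pm\lambda^{-1}D\Phi_{\tau_0}(x)^{-1}h+o(\lambda^{-1}).$$
We have $\Sigma^\lambda(\tau_0)=\Sigma_0^\lambda\circ\Psi^\lambda$, and $\delta^2_{h/\lambda}(\bar\Sigma_0\circ\Psi^\lambda)=O(\lambda^{-1-\alpha})=o(\lambda^{-\beta})$. It follows that
$$\lambda^\beta\big(\delta^2_{h/\lambda}\Sigma^\lambda(\tau_0)\big)(\Phi^\lambda(x))=-4\sin^2\Big(\frac{h\cdot\zeta(x)}2\Big)\,b(x)\cos(\lambda\xi\cdot x)+o(1).$$
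The map $\Phi^\lambda$ preserves area, and $|\cos(\lambda\xi\cdot x)|^p$ converges weakly to a positive constant. We change $h$ into $h/\lambda$ in the seminorm and apply Fatou's lemma:
$$\liminf_{\lambda\to\infty}[\Sigma^\lambda(\tau_0)]^p\ge c\int_B|b|^p\int_{\R^2}\Big|\sin\frac{h\cdot\zeta}2\Big|^{2p}\frac{dh}{|h|^{2+\beta p}}\,dx=c'\int_B|b|^p|\zeta|^{\beta p}\ge c'M^{\beta p/2}.$$
The lemma follows by taking $M$ large, and then $\lambda$ large.

\end{document}
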